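# The Capacity Region of the Ricean Massive MIMO Uplink under Power Scaling

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper determines the large-antenna limit of the capacity region of the Ricean massive multiple-input multiple-output (MIMO) uplink when the transmit powers decrease with the number of antennas $M$. The channel mean may have any rank, and the Ricean $K$-factors and the coherence time $T$ may depend arbitrarily on $M$. The receiver knows only the channel statistics, and the converse covers all codes under an average power constraint. For fixed $T$, the limit is the capacity region of an explicit Gaussian channel that does not depend on $M$. For growing $T$, we give a finite-dimensional formula for the limit and show that Gaussian signalling with time-sharing of power attains it. It follows that user $n$ keeps a non-vanishing rate if and only if its power is at least of order $(K_n+1)/(MK_n+\sqrt{M\min(M,T)})$. For fixed $T$ and larger powers, we find the growth rate of the sum capacity, which depends on the rank of the channel mean.

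## I. Introduction

A large base station (BS) array allows users to lower their transmit power. For Rayleigh fading, Ngo, Larsson and Marzetta [1] showed that linear receivers sustain a fixed rate at power proportional to $1/M$ with perfect channel state information (CSI), and to $1/\sqrt M$ with estimated CSI. Zhang, Jin, Wong, Zhu and Matthaiou [2] treated Ricean fading with a known line-of-sight (LOS) component. Let $\beta_n$ be the large-scale fading coefficient of user $n$. With $\tau$ pilots and power $E_u/M^\alpha$, their Theorems 5 and 7 give the rate

$$\log\left(1+\frac{E_u\beta_nK_n}{M^{\alpha-1}(K_n+1)}+\frac{\tau E_u^2\beta_n^2}{M^{2\alpha-1}(K_n+1)}\right)+o(1)\tag{1}$$

per data symbol for maximal-ratio combining and zero-forcing (ZF). The derivation needs asymptotically orthogonal LOS vectors. Later work optimized the training energy [3] and treated multicell and spatially correlated Ricean channels [4], [5]. All these results are achievable rates of particular receivers.

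Less is known about capacity. Energy detection attains the optimal scaling with $M$ [6], [7]. The closest converse is due to Gomez-Cuba [8], who found the capacity exponent of a single-user wideband Rayleigh channel and identified the critical scale $\sqrt{M\min(M,T)}$. Constants are not determined there. Yang and Combes [9] obtain sharp large-array capacities for a fixed per-antenna channel, whereas here that channel degenerates as $M$ grows. Finite-power bounds for the noncoherent multiple-access channel appear in [10].

One fading block is a low-rank matrix observed in noise. For a *prescribed* input law with i.i.d. columns, the mutual information of such models is known [11]–[14], and our function $F$ below is a formula of that type. Capacity also requires an optimization over all input laws, including peaky signals and correlated pilots. Our contributions are as follows.

- We find the limit of the whole capacity region at the critical power, for every mean matrix and every growth rate of $T$ (Theorem 1). This gives a necessary and sufficient power-scaling law (Corollary 1).
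- For fixed $T$, positive $K$-factors and distinct arrival directions, we show that (1) is the capacity up to $o(1)$ for every $\alpha>0$. For rank-deficient means we give the correct replacement (Corollary 2 and Theorem 2).
- For Rayleigh fading with $1\ll T\ll M$, we obtain the capacity in closed form (Corollary 3). It is strictly larger than the training-based rates.

The converse adapts the interpolation method [15] and the idea of averaging over a variable amount of side information [16]. The achievability proof combines successive decoding over time [17] with a block version of the state-evolution recursion [18].

Section II describes the model, Section III derives the capacity limits, Section IV evaluates them, and Section V concludes.

*Notation*—Rates are in nats. The symbol $\preceq$ is the positive semidefinite order, $\|\cdot\|$ is the Frobenius norm, and $x^+=\max(x,0)$. All noise matrices $Z,Z',\dots$ have i.i.d. $\mathcal{CN}(0,1)$ entries. We write $h_b$ for the binary entropy function. Regions converge in Hausdorff distance.

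## II. System Model

### A. Channel Model

A fixed number $N$ of single-antenna users transmit to a BS with $M$ antennas. The fading is constant over blocks of $T$ symbols and independent between blocks. In one block the BS receives

$$Y=(A+WD^{1/2})X+Z\in\mathbb C^{M\times T}.\tag{2}$$

Row $x_n$ of $X\in\mathbb C^{N\times T}$ is the signal of user $n$, normalized to unit average power per symbol. The matrix $W$ has i.i.d. $\mathcal{CN}(0,1)$ entries and is unknown to all terminals. If user $n$ has power $p_n$ and LOS vector $\bar h_n$ with $\|\bar h_n\|^2=M$, then

$$A=\Big[\sqrt{\tfrac{p_n\beta_nK_n}{K_n+1}}\;\bar h_n\Big]_{n\le N},\qquad D=\operatorname{diag}(d_n),\qquad d_n=\frac{p_n\beta_n}{K_n+1}.$$

As in [2], $A$ and $D$ are known. All parameters except $N$ may depend on $M$. We put

$$L_M=A^HA,\qquad E_M=\sqrt{MT}\,D,\qquad \rho_M=\sqrt{T/M}.$$

A unitary rotation of the antennas splits $Y$ into $N$ rows and $M-N$ rows:

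$$Y_1=(L_M^{1/2}+W_1D^{1/2})X+Z_1,\qquad Y_2=W_2D^{1/2}X+Z_2.\tag{3}$$

### B. Achievable Uplink Rate

For a set $\mathcal S$ of users, let $X_{\mathcal S}$ be $X$ with the rows outside $\mathcal S$ set to zero, and let $Y_{\mathcal S}$ be the output for this input. We use the same notation for vectors.

By the multiple-access coding theorem [19], the capacity region $\mathcal C_M$ is the closure of the set of $R\in\mathbb R_+^N$ satisfying

$$\sum_{n\in\mathcal S}R_n\le \frac1T I(X_{\mathcal S};Y\mid X_{\mathcal S^c},U)\quad\text{for all }\mathcal S.\tag{4}$$

Here $U$ is any finite random variable, the rows $x_n$ are independent given $U$, and $\mathbb E\|x_n\|^2\le T$. Revealing the channels of the users outside $\mathcal S$ gives

$$I(X_{\mathcal S};Y\mid X_{\mathcal S^c},U)\le I(X_{\mathcal S};Y_{\mathcal S}\mid U).\tag{5}$$

To prove convergence of regions, it suffices to match the bounds (4) to within any $\epsilon>0$. Indeed, we can then lower each rate by $\epsilon$ and silence the users whose rate is below $\epsilon$.

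## III. Analysis of Achievable Uplink Rate

### A. Preliminary Results

Fix $L\succeq0$, $E=\operatorname{diag}(e_n)\succeq0$ and $\rho\ge0$. For $C\succeq0$, put $J=E^{1/2}CE^{1/2}$ and define

$$\varphi(C)=\rho^{-2}\big[\rho\operatorname{tr}J-\log\det(I+\rho J)\big],$$

$$B(C)=E^{1/2}(I+\rho J)^{-1}E^{1/2},\qquad \Gamma(C)=E^{1/2}J(I+\rho J)^{-1}E^{1/2}=B(C)\,CE.$$

At $\rho=0$ we set $\varphi(C)=\frac12\operatorname{tr}J^2$. The gradient of $\varphi$ is $\Gamma$, which is operator monotone and concave and satisfies $0\preceq\Gamma(C)\preceq ECE$. The second derivative of $\varphi$ in a Hermitian direction $O$ is

$$\operatorname{tr}\big(B(C)OB(C)O\big)\in\big[0,\|E\|^2\|O\|^2\big],\tag{6}$$

and it is nonincreasing in $C$ because $B(C)$ is. We write $\varphi_M,\Gamma_M$ when the parameters are $(E_M,\rho_M)$.

Let $\zeta(V)=\operatorname{tr}V-\log\det V-N$. For $\Lambda\succeq0$,

$$\log\det(I+\Lambda)=\min_{V\succ0}\{\zeta(V)+\operatorname{tr}\Lambda V\},\tag{7}$$

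with unique minimizer $(I+\Lambda)^{-1}$.

For $Q=\operatorname{diag}(q_n)\succeq0$, $P\succeq0$ and $0<\theta\le1$, write $V=Q^{1/2}\tilde VQ^{1/2}$ and define

$$\Phi_\theta(Q,P)=\min_{0\prec\tilde V\preceq I}\Big\{\theta\big[\zeta(\tilde V)+\operatorname{tr}LV\big]+\varphi(P+\theta Q)-\varphi\big(P+\theta(Q-V)\big)\Big\},\tag{8}$$

$$F(q)=\Phi_1(Q,0).\tag{9}$$

Here $Q$ represents data powers, $P$ a pilot Gram matrix, and $V$ a detection error covariance. The function $\zeta$ diverges as $\det\tilde V\to0$, and the remaining terms have a nonnegative sum. Hence the minimum is attained and is continuous in $(L,E,\rho,Q,P)$.

The first lemma controls peaky inputs.

**Lemma 1.** *(i) Let $\xi$ be generated from $X$ independently of the channel. For any functions $\hat A(\xi)$ and $\hat\Sigma(\xi)\succeq0$,*

$$I(X;Y)\le I(X;\xi)+\mathbb E\|AX-\hat A\|^2+\tfrac M2\mathbb E\|X^HDX-\hat\Sigma\|^2.\tag{10}$$

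*(ii) Suppose $L_M$ and $E_M$ are bounded. Replacing each $x_n$ by zero whenever $\|x_n\|^2>\kappa T$ lowers $I(X_{\mathcal S};Y_{\mathcal S}\mid U)/T$ by at most $\epsilon(\kappa)$. Here $\epsilon(\kappa)\to0$ as $\kappa\to\infty$, uniformly in $M$, $T$ and the input law.*

*Proof:* See Appendix A. ∎

**Lemma 2.** *Let $L\succ0$ and $Q\succ0$. On $0\preceq V\preceq Q$, the map*

$$\mathcal T(V)=\big[Q^{-1}+L+\Gamma(P+\theta(Q-V))\big]^{-1}$$

*has a unique fixed point $V^*$. It satisfies $V^*\prec Q$, minimizes (8), and is the limit of the iterates of $\mathcal T$ started at $Q$. If $0\preceq V_0\preceq Q$ and $\mathcal T(V_0)\preceq V_0$, then $V^*\preceq V_0$.*

*Proof:* See Appendix B. ∎

The next lemma says that pilot energy is better spent on data, however the users correlate their pilots.

**Lemma 3.** $\Phi_1(Q,P)\le\Phi_1(Q+\operatorname{diag}P,\,0)$.

*Proof:* See Appendix C. ∎

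The converse rests on a non-asymptotic bound that replaces the unknown fading by a linear channel. It holds for every input law.

**Lemma 4.** *Let $C_X=XX^H/T$ have finite mean $\bar C$. Let $Y'=WD^{1/2}X+Z$ have $M$ rows, and let $Y_0$ be any observation independent of $Y'$ given $X$. For any $C\succeq0$ and $\Gamma=\Gamma_M(C)$,*

$$\frac{I(X;Y_0,Y')}T\le\frac{I(X;Y_0,\Gamma^{1/2}X+Z')}T+\mathbb E\varphi_M(C_X)-\varphi_M(C)-\operatorname{tr}\Gamma(\bar C-C)+\frac{2\operatorname{tr}\Gamma\bar C}{\sqrt M}.$$

*Proof:* See Appendix D. ∎

**Lemma 5.** *Suppose $M,T\to\infty$ and $(L_M,E_M,\rho_M)\to(L,E,\rho)$. If $X$ has independent entries, distributed as $\mathcal{CN}(0,q_n)$ in row $n$, then*

$$\liminf \tfrac1TI(X_{\mathcal S};Y\mid X_{\mathcal S^c})\ge F(q_{\mathcal S}).$$

*Proof:* See Appendix E. ∎

### B. Capacity at the Critical Power

**Theorem 1.** *Let $M\to\infty$ and $L_M\to L$, where $L$ has any rank.*

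*(a) If $T$ is fixed and $E_M\to E$, then $\mathcal C_M$ converges to the capacity region, per symbol and under the same power constraints, of the channel*

$$X\mapsto\big(L^{1/2}X+Z,\;\;T^{-1/2}X^HEX+\Xi\big).\tag{11}$$

*Here $\Xi$ is an independent $T\times T$ Hermitian matrix with density proportional to $\exp(-\frac12\operatorname{tr}\Xi^2)$.*

*(b) If $T\to\infty$, $\rho_M\to\rho<\infty$ and $E_M\to E$, then $\mathcal C_M$ converges to the closure of the set of $R\in\mathbb R_+^N$ with*

$$\sum_{n\in\mathcal S}R_n\le\mathbb E\,F(q_{\mathcal S})\quad\text{for all }\mathcal S,\tag{12}$$

*for some finitely valued random vector $q\in\mathbb R_+^N$ with all $\mathbb Eq_n\le1$.*

*(c) If $T/M\to\infty$ and $MD\to D_\infty$, then $\mathcal C_M$ converges to the perfect-CSI region*

$$\sum_{n\in\mathcal S}R_n\le\log\det\big(I+[L+D_\infty]_{\mathcal S\mathcal S}\big)\quad\text{for all }\mathcal S.$$

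*Proof:* Part (a) is proved in Appendix F.

*Part (b).* Achievability follows from Lemma 5 with $U=q$. For the converse we bound the right side of (5). By Lemma 1(ii), we may assume $\|x_n\|^2\le\kappa T$, at a cost $\epsilon(\kappa)$.

We first make $C_X$ nearly deterministic given $U$. Fix $\epsilon\in(0,1)$. For each value of $U$, let $\Pi$ project onto the eigenvectors of $\mathbb E[X^HX\mid U]$ with eigenvalue above $\epsilon T$. Its rank is at most $N\kappa/\epsilon$. Choose a $\sqrt{\epsilon T}$-net in the ball of radius $\sqrt{\kappa T}$ in the range of $\Pi$. Let $\xi_n$ record the net point $\tilde x_n$ nearest to $x_n\Pi$, and the value of $\|x_n\|^2/T$ to within $\epsilon$. The number of values of $\xi=(\xi_n)$ is bounded in terms of $N,\kappa,\epsilon$ alone. For $n\ne k$, conditional independence and the choice of net give

$$\mathbb E\big[|x_n(I-\Pi)x_k^H|^2\mid U\big]\le\epsilon\kappa T^2,\qquad |x_n\Pi x_k^H-\tilde x_n\tilde x_k^H|\le2\sqrt{\epsilon\kappa}\,T.$$

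Now adjoin $\xi$ to $U$. The rows stay conditionally independent, and each $I(X_{\mathcal S};Y_{\mathcal S}\mid U)$ decreases by at most $H(\xi\mid U)=o(T)$. With $\bar C=\mathbb E[C_X\mid U]$, we then have

$$\mathbb E\|C_X-\bar C\|^2\le c(N,\kappa)\,\epsilon.\tag{13}$$

Condition on a value of $U$, and let $\bar X$ be the conditional mean of $X$. By independence, $\bar C=P+Q$, where $P=\bar X\bar X^H/T$ and $Q$ is the *diagonal* matrix of time-averaged variances.

Add $N$ rows to $Y_2$ in (3). Apply Lemma 4 with $Y_0=(Y_1,W_1)$ and $C=\bar C-V$, where $V=Q^{1/2}\tilde VQ^{1/2}$ and $0\prec\tilde V\preceq I$. Put $L'=L_M+ND$. The Gaussian maximum-entropy bound, Jensen's inequality and (7) give

$$\tfrac1TI(X;Y_0,\Gamma^{1/2}X+Z')\le\log\det\big(I+Q(L'+\Gamma)\big)\le\zeta(\tilde V)+\operatorname{tr}(L'+\Gamma)V.$$

The term $\operatorname{tr}\Gamma V$ cancels against $-\operatorname{tr}\Gamma(\bar C-C)$ in Lemma 4. Minimizing over $\tilde V$ yields

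$$\tfrac1TI(X;Y\mid U=u)\le\Phi_1(Q,P)+\mathbb E[\varphi_M(C_X)\mid U=u]-\varphi_M(\bar C)+O(M^{-1/2}),$$

where $\Phi_1$ has parameters $(L',E_M,\rho_M)$.

Let $q\in[0,\kappa]^N$ be the diagonal of $\bar C$, so that $\mathbb Eq_n\le1$. By Lemma 3 and uniform continuity, the first term is at most $F(q)+o(1)$. By (6) and (13), the difference of the next two terms has mean $O(\epsilon)$. The same argument applies to each $X_{\mathcal S}$, with the same $U$, and gives $F(q_{\mathcal S})$. Letting $M\to\infty$, then $\epsilon\to0$, then $\kappa\to\infty$ proves (12).

*Part (c).* For the converse, reveal $W$ and apply Jensen's inequality, noting that the channel Gram matrix has mean $L_M+MD$.

For achievability, use i.i.d. Gaussian inputs and cut each block into sub-blocks of length $\lfloor\rho^2M\rfloor$. Mutual information is superadditive over independent inputs, so Lemma 5 applies with $E=\rho D_\infty$. For $0\preceq V\preceq Q\preceq I$ we then have

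$$\varphi(Q)-\varphi(Q-V)\ge\operatorname{tr}D_\infty V-\rho^{-2}\log\det(I+\rho^2D_\infty).$$

Use (7) and let $\rho\to\infty$. ∎

Every sequence of coherence times has a subsequence in one of the three regimes. This yields a power-scaling law for arbitrary $T$ and $K_n$.

**Corollary 1.** *Let*

$$\gamma_n=p_n\beta_n\,\frac{MK_n+\sqrt{M\min(M,T)}}{K_n+1}.$$

*The largest rate of user $n$ in $\mathcal C_M$ tends to zero if and only if $\gamma_n\to0$. It tends to infinity if and only if $\gamma_n\to\infty$. All users can keep non-vanishing rates simultaneously if and only if $\liminf\gamma_n>0$ for all $n$.*

*Proof:* By (5), the largest rate is the single-user capacity, which is monotone in power. Along any subsequence, pass to a further one on which the regime is fixed and $[L_M]_{nn}/\gamma_n$ converges. Rescale the power so that $\gamma_n$ equals a constant $\gamma$. The limiting parameters in Theorem 1 are then $\gamma$ times a fixed nonzero pair.

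In each regime the limiting capacity is finite, is positive exactly when $\gamma>0$, and diverges as $\gamma\to\infty$. In regime (b), the last two facts follow from (7) and (15) below. The first two claims follow, and time division gives the third. ∎

Thus the two exponents of [2] cannot be improved for fixed $T$. The transition between them occurs at $K_n\asymp\sqrt{T/M}$ when $T\le M$.

**Corollary 2.** *Let $T$, $\beta_n$ and $K_n$ be fixed, let $p_n=E_u/M$, and suppose $L_M\to L$. Then $\mathcal C_M$ converges to the region $\sum_{n\in\mathcal S}R_n\le\log\det(I+L_{\mathcal S\mathcal S})$.*

This is Theorem 1(a) with $E=0$. Here $L_{nn}=E_u\beta_nK_n/(K_n+1)$. For asymptotically orthogonal LOS vectors, the limit $\log(1+L_{nn})$ found in [2] is therefore the capacity. For two users with the same LOS vector, the sum capacity is only $\log(1+L_{11}+L_{22})$, so no receiver gives both of them the rate (1) when their $K$-factors are positive.

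**Corollary 3.** *In regime (b), let $L=\operatorname{diag}(\ell_n)$. Put $\psi(x)=x/\rho-\rho^{-2}\log(1+\rho x)$, with $\psi(x)=x^2/2$ at $\rho=0$, and*

$$f(\ell,e)=\min_{0<v\le1}\big\{(1+\ell)v-\log v-1+\psi(e)-\psi(e(1-v))\big\}.\tag{14}$$

*The limit region is a box. Its $n$th side is the value at $q=1$ of the upper concave envelope of $q\mapsto f(q\ell_n,qe_n)$ on $[0,\infty)$. Moreover,*

$$f(0,e)=\begin{cases}\psi(e),&e\le1,\\[2pt] \psi(1/e)+\log\dfrac{e(e+\rho)}{1+\rho e},&e>1.\end{cases}\tag{15}$$

*In particular, for Rayleigh fading with $1\ll T\ll M$ and $p_n\beta_n\sqrt{MT}\to e$, the capacity of user $n$ tends to*

$$C(e)=\begin{cases}c_*\,e,&e\le e_*,\\[2pt] 2\log e+\dfrac1{2e^2},&e>e_*.\end{cases}\tag{16}$$

*Here $\lambda=e_*^2\approx5.672$ is the root above $1$ of $\log\lambda+3/(2\lambda)=2$, and $c_*=(2-e_*^{-2})/e_*\approx0.7657$.*

*Proof:* If $L,Q\succ0$, the iterates in Lemma 2 are diagonal, so $F(q)=\sum_nf(q_n\ell_n,q_ne_n)$. Continuity removes the positivity assumption.

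For $\ell=0$, the derivative in $v$ of the expression in (14) is

$$(1-v)\Big[\frac{e^2}{1+\rho e(1-v)}-\frac1v\Big].$$

The minimizer is therefore $v=\min\{1,(1+\rho e)/(e(\rho+e))\}$, which gives (15). At $\rho=0$, the function $f(0,\cdot)$ is convex up to $\sqrt{3/2}$ and concave afterwards. Its tangent through the origin touches it at $e_*$. ∎

Throughout, $e$ denotes this power parameter and not Euler's number. Below $e_*$, the rate (16) is attained by transmitting in a fraction $e/e_*$ of the blocks.

### C. Capacity above the Critical Power

We now take the setting of [2]. The quantities $T,\beta_n,K_n$ and the angles $\vartheta_n$ are fixed, $[\bar h_n]_m=\exp(-j\pi(m-1)\sin\vartheta_n)$, and $p_n=E_u/M^\alpha$. For $M\ge N$, the rank $r$ of $A$ is the number of distinct LOS vectors among the users with $K_n>0$. Corollaries 1 and 2 settle $\alpha\ge1$.

**Theorem 2.** *Let $0<\alpha<1$.*

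*(a) If $r=N$, the distance between $\mathcal C_M$ and the box $\prod_n[0,\log(1+[L_M]_{nn})]$ tends to zero.*

*(b) For any $r$, with $k=\min(N-r,T)$, the sum capacity is*

$$\Big[r(1-\alpha)+k\Big(1-\frac k{2T}\Big)(1-2\alpha)^+\Big]\log M+o(\log M).\tag{17}$$

*Proof:* See Appendix G. ∎

The sides of the box in (a) agree with (1) up to $o(1)$. In Rayleigh fading with $N\le T$, the scheme of [2] loses a fraction $\tau/T\ge N/T$ to pilots. By (17), the unavoidable loss is $N/(2T)$. The dimension count behind (17) is in the spirit of [9] and [20].

## IV. Numerical Results

The table evaluates three formulas, in nats per symbol per user, for Rayleigh fading with $1\ll T\ll M$ and $e=p_n\beta_n\sqrt{MT}$. The first is (1) with the pilot overhead included and the pilot fraction $s=\tau/T$ optimized. The second is the rate with optimized training energy from [3].

| $e$ | 0.5 | 1 | 2 | 4 | 10 |
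|---|---|---|---|---|---|
| $\max_s(1-s)\log(1+se^2)$ | 0.059 | 0.204 | 0.573 | 1.232 | 2.447 |
| $\log(1+e^2/4)$ | 0.061 | 0.223 | 0.693 | 1.609 | 3.258 |
| Capacity (16) | 0.383 | 0.766 | 1.531 | 2.804 | 4.610 |

On-off transmission improves the second rate to about $0.402\,e$ at small $e$. Even then, this scheme needs about $2.8$ dB more power than the optimum at low rates, and $3$ dB more at high rates.

## V. Conclusion

We determined the limiting capacity region of the Ricean massive MIMO uplink at the critical transmit power, for all mean matrices, $K$-factors and coherence times. The resulting power-scaling law is necessary and sufficient over all codes.

Two limits of the analysis should be noted. For fixed $T$ and $E\ne0$, the answer is the capacity region of (11) rather than a closed form. Already for $N=T=1$ and $L=0$, this is the optical intensity channel [21], for which we know of no closed-form capacity. Above the critical power we treated only fixed $T$, and for $r<N$ we obtained only the leading term.

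## Appendix A: Proof of Lemma 1

(i) Given $X$, the rows of $Y$ are independent Gaussian vectors with covariance $I+X^HDX$. Compare their law with the Gaussian law having mean $\hat A$ and row covariance $I+\hat\Sigma$. On $\{\Sigma\succeq I\}$, the Hessian of $-\log\det\Sigma$ is at most the identity. The divergence between the two laws is therefore at most

$$\|AX-\hat A\|^2+\tfrac M2\|X^HDX-\hat\Sigma\|^2.\tag{18}$$

Its expectation bounds $I(X;Y\mid\xi)$, which proves (10).

(ii) Suppose first that $\mathbb E\|X\|^2\le aT$. Apply (10) with $\xi=X+\sigma Z'$, $\sigma^2=1/(1+a)$, $\hat A=A\xi$ and $\hat\Sigma=\xi^HD\xi$. We have

$$I(X;\xi)\le NT\log(1+a/\sigma^2),\qquad \mathbb E\|A(X-\xi)\|^2=\sigma^2T\operatorname{tr}L_M,$$

$$M\,\mathbb E\|X^HDX-\xi^HD\xi\|^2\le M\|D\|^2\,\mathbb E\big(2\sigma\|X\|\|Z'\|+\sigma^2\|Z'\|^2\big)^2=O(T\|E_M\|^2).$$

Hence, with $c$ independent of $M$, $T$ and $a$,

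$$I(X;Y)\le cT\big(1+\log(1+a)\big).\tag{19}$$

Let $\eta$ indicate that some row has energy above $\kappa T$. Then $\pi=\Pr(\eta=1)\le N/\kappa$ and $\mathbb E[\|X\|^2\mid\eta=1]\le NT/\pi$. By (19),

$$I(X_{\mathcal S};Y_{\mathcal S}\mid U)\le h_b(\pi)+(1-\pi)I(X_{\mathcal S};Y_{\mathcal S}\mid U,\eta=0)+cT\pi\big(1+\log(1+N/\pi)\big).$$

The middle term is at most the mutual information of the truncated input, since the two inputs agree when $\eta=0$. The other terms, divided by $T$, vanish uniformly as $\kappa\to\infty$. ∎

## Appendix B: Proof of Lemma 2

Let $V^*$ minimize (8). The last term of (8) is concave in $V$, so it lies below its tangent at $V^*$. Replacing it by this tangent gives an upper bound on the objective that is exact at $V^*$. By (7), the unique minimizer of this upper bound is $\mathcal T(V^*)\prec Q$. Hence $V^*=\mathcal T(V^*)$.

The map $\mathcal T$ is monotone and convex in the semidefinite order, and $\mathcal T(Q)\prec Q$. Let $V$ be any fixed point and suppose $\mathcal T(V_0)\preceq V_0$. Let $\lambda\in[0,1]$ be maximal with $V\preceq\lambda V_0+(1-\lambda)Q$. If $\lambda<1$, then

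$$V=\mathcal T(V)\preceq\lambda\mathcal T(V_0)+(1-\lambda)\mathcal T(Q)\prec\lambda V_0+(1-\lambda)Q,$$

which contradicts maximality. Thus $V\preceq V_0$, and in particular the fixed point is unique. The iterates from $Q$ decrease, so they converge to it. ∎

## Appendix C: Proof of Lemma 3

By continuity, assume $L,Q\succ0$. For $0\le t\le1$, put

$$Q_t=Q+(1-t)\operatorname{diag}P,\qquad O=P-\operatorname{diag}P,\qquad C_t=Q_t+tP=C_0+tO.$$

We show that the continuous function $t\mapsto\Phi_1(Q_t,tP)$ is nonincreasing.

Fix $t<1$, let $V\prec Q_t$ be the minimizer, and write $q_n=[Q_t]_{nn}$. Holding $V$ fixed in (8) bounds the upper right derivative by

$$-\sum_nP_{nn}\frac{q_n-V_{nn}}{q_n^2}+\operatorname{tr}O\big[\Gamma(C_t)-\Gamma(C_t-V)\big].\tag{20}$$

Since (6) is nonincreasing in $C$, the function $t'\mapsto\varphi(C_{t'})-\varphi(C_{t'}-V)$ is concave on $[0,t]$. The trace in (20) is therefore at most $\operatorname{tr}O\Delta$, where $\Delta=\Gamma(C_0)-\Gamma(C_0-V)$. Note that $C_0=\operatorname{diag}(c_n)$ with $c_n\ge q_n$.

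Let $g_n(x)=e_n^2x/(1+\rho e_nx)$. Put $u_n=q_n$ if $e_nq_n\le1$, and otherwise

$$u_n=\frac{1+\rho e_nq_n}{e_n(\rho+e_nq_n)}<q_n.$$

In both cases,

$$\frac1{q_n}+g_n(q_n-u_n)=\frac1{u_n},\qquad e_n^2u_nq_n\le1+\rho e_n(q_n-u_n).\tag{21}$$

The first relation shows that $V_0=\operatorname{diag}(u_n)$ satisfies $\mathcal T(V_0)\preceq V_0$. So $V\preceq V_0$ by Lemma 2, and

$$\Delta\preceq\operatorname{diag}\big(g_n(c_n)-g_n(c_n-u_n)\big).$$

Jensen's inequality gives $[\Gamma(C)]_{nn}\le g_n(C_{nn})$ for all $C\succeq0$. Hence $\Delta_{nn}\ge g_n(c_n)-g_n(c_n-V_{nn})$. Since $P\succeq0$, these two bounds give

$$\operatorname{tr}O\Delta=\operatorname{tr}P\Delta-\sum_nP_{nn}\Delta_{nn}\le\sum_nP_{nn}\big[g_n(c_n-V_{nn})-g_n(c_n-u_n)\big].$$

By $V_{nn}\le u_n\le q_n\le c_n$ and (21), the $n$th bracket is at most

$$\frac{e_n^2(u_n-V_{nn})}{1+\rho e_n(q_n-u_n)}\le\frac{u_n-V_{nn}}{u_nq_n}\le\frac{q_n-V_{nn}}{q_n^2}.$$

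Thus (20) is nonpositive. ∎

## Appendix D: Proof of Lemma 4

Consider independent linear observations $(\Gamma/M)^{1/2}X+Z_j$. Any $M$ of them are together equivalent to $\Gamma^{1/2}X+Z'$.

Let $\mathcal O_{i,j}$ consist of $Y_0$, the first $i$ rows of $Y'$, and $j$ linear observations. Put

$$I_{i,j}=I(X;\mathcal O_{i,j}),\qquad \hat X=\mathbb E[X\mid\mathcal O_{i,j}],\qquad V_{i,j}=\tfrac1T\mathbb E(X-\hat X)(X-\hat X)^H.$$

Let $v_{i,j}=\operatorname{tr}\Gamma V_{i,j}$, which lies in $[0,\operatorname{tr}\Gamma\bar C]$.

Given $X$, the next row of $Y'$ is centered Gaussian with covariance $\Sigma=I+X^HDX$. Comparison with the covariance $\hat\Sigma=I+\hat X^HD\hat X$ gives

$$I_{i+1,j}-I_{i,j}\le\mathbb E\big[\operatorname{tr}\hat\Sigma^{-1}(\Sigma-\hat\Sigma)-\log\det\Sigma+\log\det\hat\Sigma\big].$$

Since $\mathbb E[\Sigma-\hat\Sigma\mid\mathcal O_{i,j}]\succeq0$ and $\hat\Sigma^{-1}\preceq I$, we may drop the factor $\hat\Sigma^{-1}$. The right side then equals $\frac TM\mathbb E[\varphi_M(C_X)-\varphi_M(C_{\hat X})]$.

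Now use $\mathbb EC_{\hat X}=\bar C-V_{i,j}$, and bound the convex function $\varphi_M$ from below by its tangent at $C$. This gives

$$I_{i+1,j}-I_{i,j}\le\tfrac TM(b+v_{i,j}),\qquad b=\mathbb E\varphi_M(C_X)-\varphi_M(C)-\operatorname{tr}\Gamma(\bar C-C).\tag{22}$$

In a complex Gaussian channel, the derivative of mutual information with respect to the signal-to-noise ratio equals the minimum mean-square error, which is nonincreasing [22]. Therefore

$$\tfrac TMv_{i,j+1}\le I_{i,j+1}-I_{i,j}\le\tfrac TM\operatorname{tr}\Gamma\bar C.\tag{23}$$

Subtract the left inequality of (23) from (22), take $j=M-1-i+k$, and sum over $i$:

$$I_{M,k}-I_{0,M+k}\le Tb+\frac TM\sum_{i=0}^{M-1}\big(v_{i,M-1-i+k}-v_{i,M-i+k}\big).$$

Average over $0\le k<\lceil\sqrt M\rceil$. For each $i$ the differences telescope in $k$, so the last term contributes at most $T\operatorname{tr}(\Gamma\bar C)/\sqrt M$. Finally, $I_{M,k}\ge I_{M,0}$, and (23) gives $I_{0,M+k}\le I_{0,M}+T\operatorname{tr}(\Gamma\bar C)/\sqrt M$. ∎

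## Appendix E: Proof of Lemma 5

*Reductions.* Multiply $Y$ on the right by $T-N$ orthonormal columns orthogonal to the rows of $X_{\mathcal S^c}$. This removes the other users and leaves Gaussian inputs. After absorbing $q_{\mathcal S}$ into $A$ and $D$, it suffices to treat $I(X;Y)$ with $Q=I$.

An additional observation $\sqrt\epsilon X+Z'$ adds at most $TN\log(1+\epsilon)$ to the mutual information and replaces $L$ by $L+\epsilon I$. By continuity of $F$, we may thus assume $L\succ0$. Since $D\to0$, we can write

$$Y_1=G_1X+Z_1,\qquad Y_2=HX+Z_2,\qquad H=W_2D^{1/2},$$

where $G_1$ converges to a deterministic matrix $\bar G_1$ with $\bar G_1^H\bar G_1=L$. Limits of random matrices in this appendix are in probability.

*Subarrays.* Fix $k$. Divide the columns into $k$ equal groups, and do the same with the rows of $Y_2$, discarding remainders. Reveal the inputs in the first $j$ column groups, and put $s=j/k$.

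A *subarray* consists of some row groups and some column groups, including all the revealed ones. An estimate on a subarray may use only the revealed inputs, its entries of $Y_2$, and its columns of $Y_1$. With all matrices restricted to the subarray:

- A data estimate $\hat X$ has *quality* $C$ if $X\hat X^H/T\to C$ and $\hat X\hat X^H/T\to C$.
- A channel estimate $\hat H$ has *quality* $S$ if $\hat H^HH\to S$ and $\hat H^H\hat H\to S$.

The revealed inputs, padded with zeros, give data quality $sI$.

*From data to channel.* Take a subarray with $a$ row groups. Suppose that deleting any one of them leaves a subarray with a data estimate $\hat X$ of quality $C$. On the deleted group, set

$$\hat H=Y_2\hat X^HB/\sqrt{MT},\qquad B=B(C).$$

Given $(X,\hat X)$, the pairs of rows $(h,\hat h)$ in this group are i.i.d. and jointly Gaussian. Put $C_1=X\hat X^H/T$ and $C_2=\hat X\hat X^H/T$. The conditional moments are

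$$M\,\mathbb E\,\hat h^Hh=BC_1^HE_M,\qquad M\,\mathbb E\,\hat h^H\hat h=B(\rho_MC_1^HE_MC_1+C_2)B.$$

Both tend to $\Gamma(C)$, because $(I+\rho EC)B=E$. The conditional variances of the entries of $\hat H^HH$ and $\hat H^H\hat H$ are $O_P(\operatorname{tr}D)$ and $O_P(1/M)$, so they vanish. Stacking the groups gives a channel estimate of quality $(a/k)\Gamma(C)$.

*From channel to data.* Take a subarray with $b$ unrevealed column groups. Suppose that deleting any one of them leaves a subarray with a channel estimate $\hat H$ of quality $S$. Put $\Lambda=L+S$. For a column in the deleted group, with input $x$ and outputs $y_1,y_2$, form

$$w=\bar G_1^Hy_1+\hat H^Hy_2,\qquad \hat x=(I+\Lambda)^{-1}w.$$

The inputs and noise in this group are independent of $(G_1,H,\hat H)$. Hence $w=\Lambda_1x+\Lambda_2^{1/2}z$, where $z$ is standard Gaussian and $\Lambda_1,\Lambda_2\to\Lambda$ are common to the group. The law of large numbers gives a data estimate of quality

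$$sI+(b/k)\big[I-(I+\Lambda)^{-1}\big].$$

*Iteration.* Alternating these steps $i$ times deletes only $O(i)$ groups. For all but $O(i)$ values of $j$, we therefore obtain a channel estimate that does not use column group $j+1$. As $k\to\infty$, its quality differs by $o(1)$, uniformly in $j$, from $\Gamma(I-(1-s)V_i(s))$, where

$$V_0(s)=I,\qquad V_{i+1}(s)=\big[I+L+\Gamma(I-(1-s)V_i(s))\big]^{-1}.$$

Form $w$ from this estimate for each column of group $j+1$. Then $(x,w)$ converges in law to $(x,\Lambda x+\Lambda^{1/2}z)$. Mutual information is lower semicontinuous under convergence in law, so $\liminf I(x;w)\ge\log\det(I+\Lambda)$.

Apply the chain rule over the groups and use the independence of the input columns. Letting $M\to\infty$ and then $k\to\infty$ gives

$$\liminf\tfrac1TI(X;Y)\ge-\int_0^1\log\det V_{i+1}(s)\,ds.$$

By Lemma 2, $V_i(s)$ decreases to the minimizer $V(s)$ of $\Phi_{1-s}(I,sI)$. So the bound also holds with $V(s)$.

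These minimizers lie in a fixed compact set of positive definite matrices. Hence $s\mapsto\Phi_{1-s}(I,sI)$ is Lipschitz. It equals $F(1,\dots,1)$ at $s=0$ and tends to zero as $s\to1$. Wherever it is differentiable, its derivative is

$$-\zeta(V)-\operatorname{tr}\big[L+\Gamma(I-(1-s)V)\big]V=\log\det V,\qquad V=V(s),$$

by the fixed-point equation. Thus $-\int_0^1\log\det V(s)\,ds=F(1,\dots,1)$. ∎

## Appendix F: Proof of Theorem 1(a)

First restrict $X$ to a fixed finite set, and put $\Theta_X=T^{-1/2}X^HEX$. If the input is $X_0$, the central limit theorem gives

$$\sqrt M\Big(\frac{Y_2^HY_2}{M-N}-I\Big)\Rightarrow\Theta_{X_0}+\Xi.$$

The log-likelihood ratio of $X$ against the zero input, computed from $Y_2$, is

$$-(M-N)\log\det(I+X^HDX)+\operatorname{tr}\big[I-(I+X^HDX)^{-1}\big]Y_2^HY_2.$$

Expand to second order in $X^HDX=(\Theta_X+o(1))/\sqrt M$. These ratios converge in law, jointly over $X$, to

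$$\operatorname{tr}\Theta_X(\Theta_{X_0}+\Xi)-\tfrac12\operatorname{tr}\Theta_X^2.$$

The ratios computed from $Y_1$ converge to those of $L^{1/2}X+Z$, since $D\to0$. Together these are the log-likelihood ratios of (11).

The posterior entropy is a bounded continuous function of the prior and these ratios. So all the mutual informations in (4) and (5) converge to those of (11), uniformly over priors on the finite set.

For achievability, round the real and imaginary parts of any admissible input toward zero onto finer and finer finite grids. This preserves independence and the power constraints. Lower semicontinuity shows that finite inputs approach every point of the region of (11).

For the converse, truncate by Lemma 1(ii). Then round $X$ toward zero to $X'$ on a grid of mesh $\delta$, and let $Y'$ be the output for $X'$. By (18), the divergence between the output laws for $X$ and $X'$ is $O(\delta^2)$, uniformly in $M$. Hence

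$$I(X;Y\mid U)\le I(X';Y\mid U)+O(\delta^2).$$

By Pinsker's inequality, $Y$ and $Y'$ can be coupled to differ with probability $\pi=O(\delta)$. The grid has $\exp(O(\log(1/\delta)))$ points. Conditioning on whether $Y=Y'$ therefore gives

$$I(X';Y\mid U)\le I(X';Y'\mid U)+h_b(\pi)+O(\delta\log(1/\delta)).$$

The same holds for each $X_{\mathcal S}$. In the channel (11), the contribution of known users can be subtracted, so (5) holds there with equality. Letting $M\to\infty$, then $\delta\to0$, then $\kappa\to\infty$ completes the proof. ∎

## Appendix G: Proof of Theorem 2

(a) Write $\ell_n=[L_M]_{nn}\asymp M^{1-\alpha}$. Distinct LOS vectors have bounded inner products, so $[L_M^{-1}]_{nn}=(1+o(1))/\ell_n$. Take i.i.d. Gaussian inputs and apply $L_M^{-1}A^H$ to $Y$. User $n$ then sees uncorrelated noise of variance $(1+\operatorname{tr}D)[L_M^{-1}]_{nn}$. This achieves the box up to $o(1)$.

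For the converse, (5) reduces the problem to one user, with parameters $\ell$ and $d$. Split the noise in $Y_1$ as $\sqrt{1-\epsilon}\,Z'+\sqrt\epsilon\,Z''$. Then $Y_1$ is a function of

$$\xi=x+\sqrt{(1-\epsilon)/\ell}\,Z'\qquad\text{and}\qquad\sqrt d\,W_1x+\sqrt\epsilon\,Z''.$$

The second observation carries at most $Td/\epsilon$ nats. Apply (18) to $Y_2$ with $\hat\Sigma=d\,\xi^H\xi$ to obtain

$$I(x;Y)\le T\log\Big(1+\frac{\ell}{1-\epsilon}\Big)+\frac{Td}\epsilon+O(Md^2/\ell).$$

Take $\epsilon=\sqrt d$. Since $Md^2/\ell=O(M^{-\alpha})$, the bound is $T\log(1+\ell)+o(1)$.

(b) Write $A=M^{-\alpha/2}A_0G_0$ and $D=M^{-\alpha}D_0$. Here $A_0$ contains the $r$ distinct LOS vectors, so $A_0^HA_0/M\to I$, and $G_0$ is a fixed $r\times N$ matrix of rank $r$.

Put $\Lambda=(G_0D_0^{-1}G_0^H)^{-1}$. Then $D_0=G_0^H\Lambda G_0+G_0'^HG_0'$, where $G_0'$ has $N-r$ rows and $G_0,G_0'$ together form an invertible matrix. With $X_1=G_0X$, a QR decomposition of $G_0'X$ gives

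$$X^HD_0X=X_1^H\Lambda X_1+X_2^HX_2.$$

The matrix $X_2$ is $k\times T$ and upper trapezoidal, with nonnegative diagonal. It has $2kT-k^2$ real coordinates. Set

$$\sigma_1^2=M^{-(1-\alpha)},\qquad\sigma_2^2=M^{-(1-2\alpha)^+}.$$

For the converse, let $\xi=(\xi_1,\xi_2)$ be obtained by adding Gaussian noise of variance $\sigma_i^2$ to each real coordinate of $X_i$. Use (10) with

$$\hat A=M^{-\alpha/2}A_0\xi_1,\qquad\hat\Sigma=M^{-\alpha}(\xi_1^H\Lambda\xi_1+\xi_2^H\xi_2).$$

The last two terms of (10) are $O(M^{1-\alpha}\sigma_1^2)$ and $O(M^{1-2\alpha}(\sigma_1^2+\sigma_2^2))$, so both are bounded. Also,

$$I(X;\xi)\le2rT\log\frac1{\sigma_1}+(2kT-k^2)\log\frac1{\sigma_2}+O(1).\tag{24}$$

Dividing by $T$ gives the upper bound in (17).

For achievability, take i.i.d. Gaussian inputs. The law of $(X_1,G_0'X)$ is a nondegenerate Gaussian, so by the Bartlett decomposition $(X_1,X_2)$ has a density $p$.

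ZF estimates $X_1$ with error $O_P(\sigma_1)$. If $\alpha<1/2$, the sample covariance of $Y_2$ estimates $X^HD_0X$ with error $O_P(\sigma_2)$. Subtracting the estimate of $X_1^H\Lambda X_1$ gives $X_2^HX_2$ with the same order of error. The diagonal of $X_2$ is almost surely positive, so the Cholesky recursion recovers $X_2$ with error $O_P(\sigma_2)$. If $\alpha\ge1/2$, then $\sigma_2=1$ and the zero estimate suffices.

Given $\epsilon>0$, choose $c$ so that, for large $M$, the following event has probability at least $1-\epsilon$: the density satisfies $p(X_1,X_2)\le c$, and each real coordinate of $X_i$ has error at most $c\sigma_i$. Under the product of the input and output laws, this event has probability $O(\sigma_1^{2rT}\sigma_2^{2kT-k^2})$. Data processing for divergence shows that $I(X;Y)$ is at least $1-\epsilon$ times the right side of (24), minus $O(1)$. The inputs are independent, so $I(X;Y)/T$ is an achievable sum rate. ∎
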